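# The Exact Range of the Rastall Parameter for Acceptable Stars: Limits on Isotropization and Complexity-free Models

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines the values of the Rastall parameter $\beta$ for which a static charged sphere can be physically acceptable. No metric ansatz is assumed, and the complete interior is matched to the Reissner–Nordström exterior. An acceptable star with maximal compactness $C<1/3$ exists if and only if $0\le\beta<(2-5C)/(4-12C)$. For $1/3<C\le10/27$, one exists for every $\beta\ne1/4$. Isotropization can produce an acceptable star if and only if $0\le\beta\le1/2$. Outside this interval, we find the least possible anisotropy and show that complexity-free stars attain it. For $\beta<0$, every acceptable star contains a stable light ring. The central values of the data for $4U\,1820{-}30$ give $0\le\beta\lesssim0.78$. All results are proved analytically.

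## 1 Introduction

Rastall's theory [1] makes the divergence of the energy-momentum tensor proportional to the gradient of the Ricci scalar. Its equations can be rewritten as Einstein's equations with an effective source [2]. A given metric therefore solves them for every value of the coupling $\beta$. However, the density and pressures that support this metric depend on $\beta$, and so does their physical acceptability.

Many stellar interiors have been obtained through the minimal geometric deformation (MGD) of Ovalle [3]. Casadio et al. [4] used it to remove the anisotropy of a seed and to control Herrera's complexity factor [5]. Further complexity-free models appear in [6, 7]. In Rastall gravity, Hansraj et al. [8] examined the Tolman metrics, and Maurya and Tello-Ortiz [9] applied MGD.

Naseer [10] combined these ideas for charged spheres and obtained three models from the Krori–Barua and Tolman IV seeds. Two of them were tested graphically at $\beta=0.2$ and $0.6$ and reported to be acceptable. Numerical complexity-free models followed in [11]. These Rastall studies test particular metrics at particular parameter values. They leave open which values of $\beta$ admit an acceptable star at all.

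We answer this question. Define

$$
\gamma(\beta)=\begin{cases}\frac12,&\beta<0,\\ 0,&0\le\beta\le\frac12,\\ \frac{2\beta-1}{4\beta-1},&\beta>\frac12,\end{cases}
\qquad
C_*(\beta)=\frac{2\gamma}{1+4\gamma}=\begin{cases}\frac13,&\beta<0,\\ 0,&0\le\beta\le\frac12,\\ \frac{4\beta-2}{12\beta-5},&\beta>\frac12.\end{cases}
\tag{1}
$$

Let $\mathcal C=\max_{r\le R}m(r)/r$ be the maximal compactness of a star of radius $R$. Acceptability is defined in section 4.1.

**Theorem 1.** *Let $\beta\neq1/4$.*

1. *For $0<C\le10/27$, an acceptable star, charged or neutral, with $\mathcal C=C$ exists if and only if $C>C_*(\beta)$. It can be chosen neutral with $\mathcal C=M/R$.*
2. *An acceptable isotropic star exists if and only if $0\le\beta\le1/2$. For other $\beta$, every acceptable star has $\sup\,(P_t-P_r)/(\rho+P_r)\ge\gamma(\beta)$.*
3. *Acceptable complexity-free stars, both neutral and charged, exist for every $\beta$. For $\beta\notin[0,1/2]$, they attain the bound in part 2. Up to scale, exactly one neutral complexity-free spacetime is acceptable for all $\beta$.*

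The necessary conditions rest on a weighted radial pressure, a device due to Núñez et al. [12]. Hod [13] used it in general relativity (GR) to show that matter with a non-negative trace has light rings and $\max m/r>1/3$. A sharp lower compactness bound for static shells in GR is given in [14]. Here, the effective stresses have no prescribed sign. Moreover, sharpness has to be shown by stars with a regular centre, decreasing density and subluminal sound speeds. This construction is the main part of the work.

Section 2 presents the field equations, and section 3 the deformation scheme. Section 4 derives the necessary conditions. Section 5 constructs the stars and completes the proof of Theorem 1. Section 6 summarizes the results.

## 2 Rastall Theory and a Static Charged Sphere

We follow the units and sign convention of [10], so that

$$
G_{ab}=T_{ab}+E_{ab}-\beta\mathcal R\,g_{ab},\qquad\beta\ne\tfrac14 .
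\tag{2}
$$

Here, $\mathcal R$ is the Ricci scalar and $E_{ab}$ is the Maxwell stress tensor. The total matter tensor $T_{ab}$ has density $\rho$ and pressures $P_r,P_t$. The effective variables are

$$
\mu=\rho+\beta\mathcal R,\qquad p=P_r-\beta\mathcal R,\qquad\tau=P_t-\beta\mathcal R,\qquad\mathcal R=\mu-p-2\tau .
\tag{3}
$$

Two combinations do not depend on $\beta$:

$$
S=\rho+P_r=\mu+p,\qquad\Pi=P_t-P_r=\tau-p .
$$

The interior metric is

$$
ds^2=-e^{\sigma}dt^2+e^{\alpha}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2).
$$

With $q(r)$ the enclosed charge, we introduce

$$
x=r^2,\quad Z=e^{-\alpha},\quad w=\frac{1-Z}{x},\quad n=\frac{r\sigma'}{4},\quad h=\frac{4nZ}{x},\quad E=\frac{q^2}{r^4}.
$$

A prime denotes $d/dr$, and a subscript $x$ denotes $d/dx$. The squared speed of a circular geodesic, measured by a static observer, is $2n$. The field equations become

$$
\mu+E=w-2Z_x=3w+2xw_x,\tag{4}
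$$

$$
p-E=h-w,\tag{5}
$$

$$
\tau+E=4Z\Big(n_x+\frac{n^2}{x}\Big)+(1+2n)Z_x .\tag{6}
$$

They imply $S=h-2Z_x$ and the equilibrium equation

$$
xp_x=\Pi-nS+\frac{(q^2)_x}{x}.\tag{7}
$$

The mass function is defined by $Z=1-2m/r+q^2/r^2$.

By a *star* we mean a solution for which $\sigma$, $Z>0$ and $E$ are smooth functions of $x\in[0,R^2]$, with $Z(0)=1$ and $E(0)=0$. It must join the Reissner–Nordström metric at $r=R$ without a surface layer. The Darmois conditions then read

$$
e^{\sigma(R)}=Z(R)=1-\frac{2M}{R}+\frac{Q^2}{R^2},\qquad q(R)=Q,\qquad p(R)=0 .\tag{8}
$$

The last condition expresses the continuity of $G^r{}_r$. It is thus the effective pressure that vanishes at the surface, while $P_r(R)=\beta\mathcal R(R)$. Any interior with $p(R)=0$ satisfies (8) after a rescaling of $t$.

## 3 Implementation of Minimal Geometric Deformation

MGD keeps the potential $\sigma$ of a seed and replaces its radial potential $\chi$ by $Z=\chi+\zeta f$. Equations (4)–(6) are affine in $Z$. They therefore split into the seed equations and equations for an additional effective source $\zeta\Theta_{ab}$.

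Equation (2) contains the Ricci scalar of the deformed metric. The total matter tensor is consequently

$$
T_{ab}=T^{\rm seed}_{ab}+\zeta\big(\Theta_{ab}-\beta\,\Theta^c{}_c\,g_{ab}\big).
$$

We impose acceptability on this tensor, and we impose (8) on the deformed metric. Both points differ from [10], where the total fluid omits the last term and the matching is performed on the seed. With the present choices, acceptability depends only on the spacetime, the charge and $\beta$. The necessary conditions below therefore hold for every seed and every decoupling scheme.

For the constructions, we close the system by

$$
\mu=p+\frac{\tau}{\lambda},\qquad 0<\lambda\le\frac12 .\tag{9}
$$

Equivalently, $\mathcal R=\kappa\tau$ with $\kappa=1/\lambda-2\ge0$. Substituting (4)–(6) into (9) gives the linear equation

$$
(1+2\lambda+2n)\,xZ_x+\big(4xn_x+4n^2+4\lambda n+2\lambda\big)Z=2\lambda+(1-2\lambda)\,xE .\tag{10}
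$$

For a given $\sigma$, its regular solution fixes the deformation $\zeta f=Z-\chi$.

When $q=0$, Eq. (5) reads $xp=(1+4n)Z-1$, and (9) gives $xZ_x=2nZ-xp-x\tau/(2\lambda)$. Equations (6) and (7) then become

$$
\tau=\frac{2\lambda}{1+2\lambda+2n}\Big(\frac{2n}{x}-p+4Zn_x\Big),\tag{11}
$$

$$
\Gamma:=-xp_x=nS-\Pi=(1+2n)p+\Big(\frac n\lambda-1\Big)\tau .\tag{12}
$$

## 4 Limits on the Shift from Anisotropic to Isotropic Matter

### 4.1 Physical Acceptability Requirements

A star is called *acceptable* if the following conditions hold.

- **(A1)** $0\le P_r\le\rho$ and $0\le P_t\le\rho$, with $\rho>0$ for $r<R$.
- **(A2)** The density is strictly decreasing, and $v_r^2=dP_r/d\rho$ and $v_t^2=dP_t/d\rho$ lie in $(0,1)$.
- **(A3)** $q^2$ is non-decreasing, as happens when the charge density has one sign.

These conditions imply all the energy conditions used in [10], as well as its cracking inequality $|v_t^2-v_r^2|<1$. The profile $q=\omega r^3$ adopted there satisfies (A3).

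**Lemma 2.** *Suppose that a star obeys (9) with $\lambda\ge\gamma(\beta)$ and satisfies (A3). If $\tau>0$, $p_x<0$ and $\tau_x<0$ on $[0,R^2]$, then it is acceptable.*

*Proof.* Equations (3) and (9) give

$$
\begin{aligned}
P_r&=p+\beta\kappa\tau, & \rho-P_r&=[2+(1-2\beta)\kappa]\,\tau,\\
P_t&=(1+\beta\kappa)\,\tau, & \rho-P_t&=p+[1+(1-2\beta)\kappa]\,\tau .
\end{aligned}
$$

If $\beta<0$, then $\lambda=1/2$ and $\kappa=0$. If $\beta>1/2$, the condition $\lambda\ge\gamma$ means $(2\beta-1)\kappa\le1$. Hence $\beta\kappa\ge0$ and $1+(1-2\beta)\kappa\ge0$ in every case.

Since $p(R)=0$, all four displayed functions are non-negative, positive for $r<R$, and have negative $x$-derivatives. This gives (A1) and (A2). ∎

### 4.2 Necessary Conditions

**Theorem 3.** *Let $\beta<0$ or $\beta>1/2$. Every star satisfying (A1) and (A3) has the following properties.*

*(a) $\sup_{r<R}\Pi/(\rho+P_r)\ge\gamma$.*

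*(b) $\max n>\gamma$. In particular, for $\beta<0$ the star contains a stable light ring.*

*(c) At some interior radius,*

$$
\frac mr>C_*(\beta)+\frac{1+2\gamma}{1+4\gamma}\,\frac{q^2}{r^2}.\tag{13}
$$

*(d) If $p\ge0$ near the surface, then (13) holds at $r=R$ with $\ge$ in place of $>$.*

*Proof.* Since $\mathcal R=S-4p-2\Pi$, we have

$$
P_r=\beta S+(1-4\beta)p-2\beta\Pi,
$$

$$
\rho-P_t=(1-2\beta)S+2(4\beta-1)p+(4\beta-1)\Pi .
$$

We use $P_r\ge0$ when $\beta<0$, and $\rho\ge P_t$ when $\beta>1/2$. In both cases,

$$
\Pi\ge\gamma S-cp,\tag{14}
$$

where $c=2-1/(2\beta)$ for $\beta<0$ and $c=2$ for $\beta>1/2$. Equation (7) and (A3) now give

$$
xp_x+cp\ge(\gamma-n)S .\tag{15}
$$

Note that $S>0$ for $r<R$ by (A1).

(a) Suppose that $\Pi\le\gamma'S$ throughout, with $\gamma'<\gamma$. By (14), $cp\ge(\gamma-\gamma')S>0$ for $r<R$. Then (15) gives $xp_x\ge-Kp$ for some constant $K$. Thus $x^Kp$ is positive inside and non-decreasing, which contradicts $p(R)=0$.

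(b) Multiply (15) by $x^{c-1}$ and integrate. Both boundary terms vanish, so

$$
\int_0^{R^2}x^{c-1}(\gamma-n)S\,dx\le0 .
$$

The integrand is positive near the centre, where $n\to0$. Hence $n>\gamma$ somewhere.

The potential $e^\sigma/r^2$ for null geodesics has logarithmic derivative $(4n-2)/r$. For $\gamma=1/2$, this derivative is negative near the centre and positive further out. The potential therefore has a local minimum.

(c) By (5), $n=n_0+xp/(4Z)$, where $n_0=(1-Z-xE)/(4Z)$. Put

$$
\Lambda=x^c\exp\int_0^x\frac{S}{4Z}\,d\bar x .
$$

Then (15) becomes

$$
(\Lambda p)_x\ge\frac{\Lambda}{x}(\gamma-n_0)S .\tag{16}
$$

Integration as in (b) gives $n_0>\gamma$ somewhere. Since $Z=1-2m/r+xE$, this inequality is exactly (13).

(d) If $n_0(R)<\gamma$, then (16) makes $\Lambda p$ strictly increasing near the surface. This forces $p<0$ there. ∎

The hypothesis of (d) follows from (A2) and the stability criterion $v_t^2\le v_r^2$ of Abreu et al. [15]. Indeed, for both ranges of $\beta$,

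$$
\frac{dp}{d\rho}=\frac{(3\beta-1)v_r^2-2\beta v_t^2+\beta}{4\beta-1}\ge\frac{(\beta-1)v_r^2+\beta}{4\beta-1}>0 .
$$

### 4.3 Isotropic Interiors

Theorem 3(a) excludes isotropic stars when $\beta\notin[0,1/2]$. For the converse, an isotropic solution with pressure $P$ satisfies

$$
P=\beta(\mu-p)+(1-2\beta)p,\qquad\rho-P=(1-2\beta)(\mu-p)+4\beta p .
$$

For $0\le\beta\le1/2$, the coefficients are non-negative, and neither pair vanishes simultaneously. Any neutral perfect fluid star that is acceptable in GR is therefore acceptable for these $\beta$.

An example is Tolman IV [16]. For $A>1$, it has

$$
e^\sigma\propto1+x,\qquad Z=\frac{(1+x)(A-x)}{A(1+2x)},\qquad p=\frac{A-1-3x}{A(1+2x)},\qquad\frac{dp}{d\mu}=\frac{1+2x}{5+2x}.
$$

Here $p$ is decreasing and $\mu>0$. The compactness $M/R=(A-1)/(3A)$ covers the interval $(0,1/3)$. This proves part 2 of Theorem 1.

## 5 Complexity Factor and the Construction of Acceptable Interiors

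We use Herrera's factor [5] as defined by the Riemann tensor, namely

$$
Y_{TF}=\frac{e^{-\alpha}}{4r}\big[\sigma'(2+r\alpha'-r\sigma')-2r\sigma''\big].
$$

The expression in [10] is different: it contains $\rho$ rather than $\mu$ and has different relative signs. Equations (4)–(6) give

$$
Y_{TF}=\tfrac12(3h-S)-\tau-E=-xw_x-\Pi-2E=-xh_x-nS .\tag{17}
$$

### 5.1 Total Fluid with Null Complexity

**Theorem 4.** *For each $\lambda\in(0,1/2]$, there is a neutral star with $Y_{TF}=0$ that obeys (9) and has $\tau>0$, $p_x<0$, $\tau_x<0$ on $[0,R^2]$. It is unique up to scale. It satisfies $\Pi/S\le\lambda$, with equality at the surface. The surface value $n_\lambda$ of $n$ is continuous in $\lambda$ and exceeds $\lambda$.*

*A star with the same sign properties and the same bound on $\Pi/S$ exists for $q=\omega r^3$ whenever $|\omega|$ is small enough.*

*Proof.* **Step 1: the centre.** By (5) and (17), the conditions $Y_{TF}=0$ and (9) are equivalent to the system

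$$
h_x=-\frac{hS}{4(1-xw)},\qquad xw_x=-\Pi-2E,\tag{18}
$$

in which

$$
p=h-w+E,\qquad\tau=\frac{\lambda(h+2w-4E)}{1+2\lambda},\qquad S=2p+\frac\tau\lambda,\qquad\Pi=\tau-p .\tag{19}
$$

The bounded solution of the second equation in (18) is

$$
w(x)=\frac1{1+2\lambda}\int_0^1s^{2\lambda/(1+2\lambda)}\big[(1+\lambda)h-(1-2\lambda)E\big](sx)\,ds .\tag{20}
$$

Take $E=\omega^2x$ and insert (20) into the integrated equation for $h$. The resulting map is a contraction on a short interval, and also on a small complex disc. We obtain a unique solution for each $h(0)>0$. It is analytic in $x$ and smooth in $(\lambda,\omega)$.

The value $h(0)$ only fixes the length scale, and $p(0)=3\lambda h(0)/(1+4\lambda)>0$. We set $\omega=0$ until Step 5.

**Step 2: monotonicity.** Consider the maximal interval on which $p>0$ and $Z>0$. There, (18)–(20) give $h,w,\tau,S>0$, and hence $h_x<0$. Differentiating (20) gives $w_x<0$. Thus $\tau_x<0$, and $\Pi>0$ for $x>0$.

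Put $u=w/h$. From $\Pi>0$ and $p>0$, we have

$$
\frac12\le\frac{1+\lambda}{1+4\lambda}<u<1 .
$$

It follows that $\Pi/h<\tau/h\le3/4$, and that $S/h=3-2\tau/h$ lies in $[3/2,3)$.

Let a dot denote $x\,d/dx$. Equations (18) imply

$$
\dot n=n\Big[1+n\Big(\frac Sh-2\Big)\Big],\qquad\dot u=\frac{unS-\Pi}{h},\qquad Z=\frac1{1+4nu}.\tag{21}
$$

Consequently,

$$
n\Big(1-\frac n2\Big)\le\dot n\le n(1+n),\qquad\dot u\ge\frac34(n-1).\tag{22}
$$

In particular, $n$ increases whenever $n<2$.

**Step 3: finite radius.** By (22), $\dot n/n\le2+\frac43\dot u$. Since $u<1$, the function $n$ is bounded on bounded intervals, and so $Z$ stays away from zero there. The solution therefore continues as long as $p>0$.

If $p$ never vanished, (22) would give $\liminf_{x\to\infty}n\ge2$. Then $u$ would be unbounded, which is impossible. Hence $p$ has a first zero, at $x=R^2$.

**Step 4: the radial pressure decreases.** Differentiating (12) gives

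$$
\dot\Gamma+(1+2n)\Gamma=\dot nS+\Big(\frac n\lambda-1\Big)\dot\tau .
$$

By (22), the set where $n\le\lambda$ is an initial interval. On it, the right side is positive for $x>0$. Since $\Gamma(0)=0$, we obtain $\Gamma>0$ there. At the centre, the same equation gives $2\Gamma_x=n_xS-\tau_x>0$. Where $n>\lambda$, Eq. (12) gives $\Gamma>0$ directly.

Thus $p_x<0$ on $[0,R^2]$. At the surface, (12) now forces $n_\lambda>\lambda$. Also,

$$
\frac\Pi S=\frac{\tau-p}{2p+\tau/\lambda}\le\lambda,\tag{23}
$$

with equality exactly when $p=0$.

**Step 5: parameters.** The zero of $p$ is simple, and the inequalities $\tau>0$, $p_x<0$, $\tau_x<0$ hold on a compact interval. They persist under small changes of $\lambda$ and $\omega$, and $n_\lambda$ is continuous. Equation (23) uses only (9) and these signs, so it holds with charge as well. ∎

By Lemma 2, these stars are acceptable whenever $\lambda\ge\gamma(\beta)$. For $\beta\notin[0,1/2]$, the choice $\lambda=\gamma(\beta)$ gives equality in Theorem 3(a).

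The star with $\lambda=1/2$ has $\mathcal R\equiv0$. Its matter variables are the same for every $\beta$, and both $p$ and $P_r$ vanish at its surface. Conversely, if one spacetime has $P_r=p+\beta\mathcal R\ge0$ for all $\beta$, then $\mathcal R\equiv0$, which is (9) with $\lambda=1/2$. This proves part 3 of Theorem 1.

Two further estimates are needed.

**Lemma 5.** *The neutral stars of Theorem 4 satisfy:*

*(i) $5/7<n_{1/2}<5/4$;*

*(ii) $x\Gamma<2n$ at each point with $0<n\le1/2$, and at every $x>0$ if $\lambda=1/2$.*

*Proof.* For $\lambda=1/2$, put $a=u-1/2$, which runs from $0$ at the centre to $1/2$ at the surface. Then $\Pi=\frac32ah$ and $S=(2-a)h$, so (21) becomes

$$
\dot n=n(1-na),\qquad\dot a=-\tfrac32a+n\big(1+\tfrac32a-a^2\big).
$$

For any constant $k$, the function $d=a-kn$ vanishes at the centre and obeys

$$
\dot d+\big(\tfrac32+na\big)d=n\big(1-\tfrac52k+\tfrac32a\big).
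$$

Inside the star, the right side is positive for $k=2/5$ and negative for $k=7/10$. Therefore

$$
\tfrac25n<a<\tfrac7{10}n\qquad(0<x\le R^2).\tag{24}
$$

Setting $a=1/2$ proves (i).

For any $\lambda$, we have $S=h+2w-2\Pi$. Substitution into $\Gamma=nS-\Pi$ gives

$$
x\Gamma-2n=2nZ(2n-1)-(1+2n)\,x\Pi .
$$

This is negative when $0<n\le1/2$. If $\lambda=1/2$, then $x\Pi=6anZ$, and (24) yields

$$
x\Gamma-2n<2nZ\big(-1+\tfrac45n-\tfrac{12}5n^2\big)<0 .\qquad∎
$$

### 5.2 Interiors with Prescribed Compactness

We now use these stars as cores. Each core is continued by an envelope with constant $n$, that is, with a power-law potential $e^\sigma$ as in Tolman V [16].

**Theorem 6.** *Let $0<\lambda\le1/2$ and $\lambda<\nu<n_\lambda$. Assume that $\nu\le1/2$ or $\lambda=1/2$. Then there is a smooth neutral star obeying (9), with $\tau>0$, $p_x<0$, $\tau_x<0$ and*

$$
\max n=\nu,\qquad\mathcal C=\frac MR=\frac{2\nu}{1+4\nu}.
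$$

*Proof.* Follow the star of Theorem 4 up to the point $x_\nu$ where $n=\nu$. Since $\nu<2$, Eq. (22) gives $n_x>0$ up to this point. Beyond it, set $n=\nu$ and continue $Z$ by (10).

Write $\varpi=xp$. In the envelope, (11) and (12) give

$$
x\tau=\frac{2\lambda(2\nu-\varpi)}{1+2\lambda+2\nu},\qquad x\Gamma=(1+2\nu)\varpi+\Big(\frac\nu\lambda-1\Big)x\tau,\tag{25}
$$

$$
\dot\varpi=-2\nu\varpi-\Big(\frac\nu\lambda-1\Big)x\tau,\qquad x^2\tau_x=\frac{2\lambda\,(x\Gamma-2\nu)}{1+2\lambda+2\nu}.\tag{26}
$$

At $x_\nu$, the inequality $u>1/2$ gives $0<\varpi<2\nu Z<2\nu$. Hence $\tau>0$ initially. As long as $\varpi\ge0$, it decreases and $x\tau$ increases. Thus $\dot\varpi$ is bounded above by a negative constant, and $\varpi$ reaches zero at a finite radius. Up to that radius, $\Gamma>0$ and $Z=(1+\varpi)/(1+4\nu)>0$.

It remains to check the sign of $\tau_x$. By (11), setting $n_x=0$ at $x_\nu$ lowers $\tau$. Since $\nu>\lambda$, it also lowers $\Gamma$. Lemma 5(ii) therefore gives $x\Gamma<2\nu$ at the start of the envelope.

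By (25), $x\Gamma$ is an affine function of $\varpi$ with slope

$$
1+2\nu-\frac{2(\nu-\lambda)}{1+2\lambda+2\nu}>0 .
$$

It thus decreases outwards, and (26) gives $\tau_x<0$ throughout the envelope.

Appendix A removes the corner of $n$ at $x_\nu$. It preserves these inequalities and keeps $n$ non-decreasing with final value $\nu$. Finally,

$$
\frac{2m}{r}=1-Z=\frac{4n-xp}{1+4n}\le\frac{4\nu}{1+4\nu},
$$

with equality at the surface. ∎

**Proof of Theorem 1, part 1.** Necessity is Theorem 3(c) for $\beta\notin[0,1/2]$, and is trivial otherwise.

For sufficiency, let $C_*(\beta)<C\le10/27$ and put $\nu=C/(2-4C)$. Then $\gamma(\beta)<\nu\le5/7$. There are two cases.

- If $\nu>1/2$, take $\lambda=1/2$. Lemma 5(i) gives $\nu<n_{1/2}$.
- If $\nu\le1/2$, Theorem 4 gives $n_\lambda>\nu$ at $\lambda=\nu$. By continuity, this remains true for some $\lambda$ with $\gamma(\beta)<\lambda<\nu$.

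In both cases, Theorem 6 provides a star with $\mathcal C=M/R=C$, and Lemma 2 shows that it is acceptable. ∎

Letting $\nu\downarrow\gamma$ shows that the constant $\gamma$ in Theorem 3(b), and the constant $C_*$ in (c) and (d), cannot be increased. These stars can also carry a small charge $q=\omega r^3$. One keeps $n$ fixed and solves (10), and the strict inequalities persist by continuity.

## 6 Conclusions

We have replaced the testing of individual models by necessary and sufficient conditions on the Rastall parameter. The results are collected below.

| | $\beta<0$ | $0\le\beta\le\frac12$, $\beta\ne\frac14$ | $\beta>\frac12$ |
|---|---|---|---|
| Infimum of $\max m/r$ | $\frac13$ | $0$ | $\frac{4\beta-2}{12\beta-5}$ |
| Minimum of $\sup\Pi/(\rho+P_r)$ | $\frac12$ | $0$ | $\frac{2\beta-1}{4\beta-1}$ |
| Infimum of the largest squared orbital speed | $1$ | $0$ | $\frac{4\beta-2}{4\beta-1}$ |
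| Isotropic stars | no | yes | no |
| Complexity-free stars | yes | yes | yes |

For $C<1/3$, the condition $C>C_*(\beta)$ is equivalent to

$$
0\le\beta<\frac{2-5C}{4-12C}.
$$

The data for $4U\,1820{-}30$ used in [10] are $M=1.58M_\odot$ and $R=9.1$ km [17], so $M/R\approx0.256$. Among models whose compactness is largest at the surface, an acceptable one exists precisely for $0\le\beta<\beta_+$, where $\beta_+\approx0.78$. Negative $\beta$ and $\beta>\beta_+$ are also excluded for all models with $v_t^2\le v_r^2$.

Both values considered in [10] lie in the allowed range, but they behave differently. At $\beta=0.2$, an isotropic model exists. At $\beta=0.6$, every acceptable matched star has $\sup\Pi/(\rho+P_r)\ge1/7$. No seed, deformation or charge distribution of one sign can isotropize it.

Three questions remain open. We have not determined the largest attainable compactness; $10/27$ is only the range covered by our construction. We do not claim that the bounds stay sharp at a prescribed non-zero charge, or under the extra conditions $v_t^2\le v_r^2$ or $P_r(R)=0$. Finally, stability has been treated through the sound-speed criteria of [10], and the dynamical stability of these stars has not been examined.

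## Appendix A

We smooth the corner in the proof of Theorem 6. Let $n^c$ denote the function $n$ of the core. Choose a smooth function $\psi$ equal to $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, with $d\psi/ds<0$ on $(0,1)$. For small $\delta>0$, set $n=n^c$ for $x\le x_0$, and

$$
n_x=\psi\Big(\frac{x-x_0}{\delta}\Big)\,n^c_x\qquad(x\ge x_0).
$$

The final constant value of $n$ is below $\nu$ for $x_0=x_\nu-\delta$ and above $\nu$ for $x_0=x_\nu$. We choose $x_0$ between these points so that it equals $\nu$. We then continue $Z$ by (10).

In the layer $[x_0,x_0+\delta]$, both $n_x$ and $Z_x$ are bounded uniformly in $\delta$. Hence $n$, $Z$ and $p$ differ by $O(\delta)$ from their core values at $x_\nu$. For small $\delta$, Eqs. (11) and (12) give $\tau>0$ and $\Gamma>0$ in the layer.

Differentiating (11) and eliminating $Z_x$ through (10) gives

$$
\tau_x=B_1\,n_{xx}+B_2(x,n,Z,n_x),\qquad B_1=\frac{8\lambda Z}{1+2\lambda+2n}>0,
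$$

where $B_2$ is smooth. In the layer, this becomes

$$
\tau_x=\Psi(\psi)+O(\delta)+\frac{B_1\,n^c_x}{\delta}\,\frac{d\psi}{ds}.
$$

Here $\Psi(b)=B_1\,b\,n^c_{xx}+B_2(x,n,Z,b\,n^c_x)$, with all core quantities evaluated at $x_\nu$.

The numbers $\Psi(1)$ and $\Psi(0)$ are the one-sided values of $\tau_x$ in the core and the envelope, so both are negative. Thus there is $\eta>0$ such that $\Psi\le-\eta$ on $[0,\eta]\cup[1-\eta,1]$. When $\psi$ lies in this set, $\tau_x<0$ for small $\delta$, because the last term is non-positive. When $\psi\in[\eta,1-\eta]$, the derivative $d\psi/ds$ is bounded above by a negative constant, and the last term dominates. Hence $\tau_x<0$ in the whole layer.

At the outer edge of the layer, $\varpi$ differs by $O(\delta)$ from its core value at $x_\nu$. The strict inequalities $0<\varpi<2\nu$ and $x\Gamma<2\nu$ therefore still hold, and the argument for the envelope applies unchanged.
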